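\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfzero}{\mathbf 0}
\newcommand{\bfmu}{\boldsymbol\mu}
\newcommand{\bflam}{\boldsymbol\lambda}
\newcommand{\calB}{\mathcal B}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\le}{\leqslant}
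\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The binary quartic Weyl sum]
{A short proof of the bound for the binary quartic Weyl sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Flores Galiote's estimate
\[
\sum_{1\le x,y\le N}\e(\alpha F(x,y))\ll_{F,\alpha,\eps}N^{5/3+\eps},
\]
where $\alpha$ is any real quadratic irrational and $F$ is any integral
binary quartic form other than the fourth power of a complex linear
form. We arrange the $q$-van der Corput step so that each prime factor of
the remaining modulus occurs either once or to an even power. A single
averaged bound for complete cubic sums then replaces the pointwise
prime-power estimates of the original proof, and treats all forms $F$
together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of what the circle method can say about a Diophantine equation is
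determined by the available bounds for Weyl sums. The model case is
\[
S_d(\alpha;N)=\sum_{1\le n\le N}\e(\alpha n^d),
\qquad \e(z)=\exp(2\pi iz).
\]
For a real algebraic irrational $\alpha$, Weyl's differencing method
\cite{Weyl} and Roth's theorem \cite{Roth} show that
$S_d(\alpha;N)\ll N^{1-2^{1-d}+\eps}$. Heath-Brown found that more is
true when $\alpha$ is quadratic, because such numbers have very good
rational approximations with smooth denominators. He lowered the cubic
exponent from $3/4$ to $5/7$ subject to the $abc$-conjecture
\cite{HBcubic}, and the quartic exponent from $7/8$ to $5/6$ with no
hypothesis \cite{HBquartic}.

In two variables, inequalities of Weyl's strength were obtained by Chowla
and Davenport \cite{CD} for cubic forms and by Wooley \cite{Wooley} in
general degree. For a binary quartic form $F\in\Z[x,y]$, put
\[
S_F(\alpha;N)=\sum_{1\le x,y\le N}\e(\alpha F(x,y)).
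\]
The form is said to be \emph{non-degenerate} unless $F=L^4$ for some
complex linear form $L$. For non-degenerate $F$ and algebraic irrational
$\alpha$, Wooley's inequality yields the exponent $7/4$. Recently Flores
Galiote \cite[Theorem~1.1]{FG} proved the two-variable counterpart of
Heath-Brown's quartic bound.

\begin{theorem}[Flores Galiote]\label{thm:main}
Let $F\in\Z[x,y]$ be a non-degenerate binary quartic form, let $\alpha$
be a real quadratic irrational, and let $\eps>0$. Then
\[
S_F(\alpha;N)\ll_{F,\alpha,\eps}N^{5/3+\eps}.
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.
Beyond textbook facts, the only result we quote is the Weil--Deligne
bound for exponential sums to a prime modulus, which is also used in
\cite{FG}.

\subsection{Overview of the proof}\label{subsec:overview}

The outer structure is that of \cite{HBquartic} and \cite{FG}. We replace
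$\alpha$ by a fraction $a/q$ with $q\asymp N^2$, and factor $q=q_1r$ with
$r$ close to $q^{2/3}$. Differencing by multiples of $q_1$ (the
$A$-process) gives cubic sums modulo $r$. Completing these (the
$B$-process) leads to the sums
\[
\Sigma(r;f,\bfmu)=\sum_{\bfs\in(\Z/r\Z)^2}\e_r(f(\bfs)+\bfmu\cdot\bfs),
\qquad \e_r(z)=\e(z/r),
\]
where $f\in\Z[x,y]$ has degree at most three and $\bfmu\in\Z^2$.

The difficulty is that $r$ may contain high powers of primes. Flores
Galiote meets it with bounds for each individual $\Sigma(r;f,\bfmu)$
\cite[Theorem~1.2]{FG}, proved by a detailed $p$-adic count of critical
points. These bounds are summed over $\bfmu$ by counting solutions of
congruences in rectangles, and then over the shifts by an analysis that
depends on the multiplicities of the linear factors of $F$.

We avoid these steps by means of two observations. Call a positive
integer \emph{admissible} if it has the form
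\[
r=bc^2,\qquad b\text{ squarefree},\qquad (b,c)=1.
\]
The first observation is that every $q$ has an admissible divisor of size
at least $q^{2/3}$, which is exactly the size the method requires. So we
may take $r$ to be admissible, and the moduli $p^3,p^5,\ldots$ never
arise. The second is that, on average over $\bfmu$, only one invariant of
$f$ matters. Write $\Hess G=G_{xx}G_{yy}-G_{xy}^2$. If $G$ is the cubic
part of $f$, let $\kappa(f)\ge0$ be the content of the quadratic form
$\Hess G$, that is, the greatest common divisor of its coefficients.

\begin{theorem}\label{thm:average}
Let $r$ be admissible, and let $f\in\Z[x,y]$ have degree at most three.
For all $\bflam\in\R^2$ and $K\ge r^{1/4}$,
\[
\sum_{|\bfmu-\bflam|\le K}|\Sigma(r;f,\bfmu)|
\ll_\eps K^2r^{1+\eps}\bigl(r^2,\kappa(f)\bigr)^{1/2}.
\]
\end{theorem}

The exponent $1/4$ cannot be lowered, since
$\Sigma(r;x^2y,\bfzero)=r^{3/2}$ when $r$ is a square. No primes are
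excluded from $r$. Also $\kappa(f)$, unlike the discriminant of $G$,
vanishes only when $G$ is a cube over $\C$. This is why quartics with
repeated factors, such as $x^3y$, need no separate treatment. The proof
of Theorem~\ref{thm:average} and the later summation over the shifts both
reduce to the same elementary estimate, Lemma~\ref{lem:gcd}.

Averaging over $\bfmu$ at square-full moduli, and controlling the average
by Poisson summation and the Hessian matrix, is a technique of
Heath-Brown \cite{HBten}. Browning and Heath-Brown \cite{BHB} developed it
for the cubic polynomials obtained by differencing a quartic.
Theorem~\ref{thm:average} is a two-variable version of that technique in
which the size of the coefficients plays no part. The device of placing
unwanted prime powers in $q_1$ occurs in \cite{HBcubic}, where the
$abc$-conjecture is needed to make room for them, and in \cite{FG} for a
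fixed finite set of primes. We do not recover the pointwise bounds of
\cite[Theorem~1.2]{FG}, which are of independent interest.

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:average} in
\S\S\ref{sec:A}--\ref{sec:B}, and prove Theorem~\ref{thm:average} in
\S\ref{sec:complete}.

\subsection{Notational conventions}

Bold letters denote vectors with two coordinates, and $|\bfx|$ is the
maximum norm. Summation variables are integral. A box is a product of two
intervals. Greatest common divisors are written in parentheses, with
$(n,0)=n$ and $(n,\bfk)=(n,k_1,k_2)$. An integer polynomial is primitive
if its content is $1$. As usual, $\tau(n)$ and $\omega(n)$ count the
divisors and the distinct prime factors of $n$, and we freely use
$\tau(n^2)4^{\omega(n)}\ll_\eps n^\eps$.

The letter $\eps$ stands for an arbitrarily small positive number, not
always the same one. A constant implied by $\ll_\eps$ depends on $\eps$
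alone. Other implied constants may also depend on $F$, on $\alpha$ and on
the parameter $\eta$ introduced below, except in \S\ref{sec:complete},
where they are absolute. We assume that $N\ge2$ is an integer.

\section{Preliminaries}\label{sec:prelim}

The approximations we need are due to Heath-Brown
\cite[Theorem~3]{HBcubic}; see also \cite[Theorem~3]{HBquartic}. For
completeness we include his argument.

\begin{lemma}\label{lem:smooth}
Let $\alpha$ be a real quadratic irrational and let $\eta>0$. There are
coprime integers $a,q$ such that $N^2\le q\ll N^2$,
$|\alpha-a/q|\ll N^{-4}$, and every prime factor of $q$ is $O(N^\eta)$.
\end{lemma}

\begin{proof}
Write $\alpha=(u+v\sqrt D)/w$ with integers $u,v,w,D$. Pell's equation
provides a unit $\theta>1$ of norm $1$ in $\Z[\sqrt D]$. If
$\theta^n=x_n+y_n\sqrt D$ with $n\ge1$, then $(x_n,y_n)=1$,
$y_n\asymp\theta^n$ and $|\sqrt D-x_n/y_n|\le y_n^{-2}$. Let $a/q$ be the
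fraction $(uy_n+vx_n)/(wy_n)$ in lowest terms. The cancelled factor
divides $vw$, so $q\asymp\theta^n$ and $|\alpha-a/q|\ll q^{-2}$.

Fix $m$ with $\varphi(m)\le\eta m/2$, and take $n=m\ell$, where $\ell$ is
the least positive integer for which $q\ge N^2$. Then
$q\asymp\theta^{m\ell}\asymp N^2$. In terms of the homogeneous cyclotomic
polynomials,
\[
y_{m\ell}=y_\ell\prod_{k\mid m,\ k>1}\Phi_k(\theta^\ell,\theta^{-\ell}).
\]
Since $\Phi_k$ is symmetric for $k>1$, each factor on the right is a
rational integer. Each is $O(\theta^{\ell\varphi(m)})=O(N^\eta)$, and
$q\mid wy_{m\ell}$.
\end{proof}

\begin{corollary}\label{cor:factor}
The denominator in Lemma~\ref{lem:smooth} has a factorization $q=q_1r$
with $r$ admissible and
\[
q_1\ll N^{2/3},\qquad N^{4/3}\le r\ll N^{4/3+2\eta}.
\]
\end{corollary}

\begin{proof}
In the prime factorization of $q$, lower each odd exponent $k\ge3$ by
one. As $k-1\ge2k/3$, this gives an admissible divisor of $q$ that is at
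least $q^{2/3}$. Let $r$ be the smallest divisor of $q$ with these two
properties, and let $p$ be a prime factor of $r$. One of $r/p$ and
$r/p^2$ is an admissible integer, so $q^{2/3}\le r<p^2q^{2/3}$. The stated
bounds follow.
\end{proof}

The next lemma is a variant for quadratic forms of the truncated gcd sum
in the proof of \cite[Lemma~2]{HBquartic}. We shall use the standard bound
\begin{equation}\label{eq:gcd}
\sum_{1\le t\le X}(n,t)\le\sum_{d\mid n}d\cdot\frac Xd=X\tau(n).
\end{equation}

\begin{lemma}\label{lem:gcd}
Let $Q$ be a primitive integral binary quadratic form, possibly of
discriminant zero. For every positive integer $n$ and every $X\ge1$,
\[
\sum_{0<|\bfk|\le X}\min\bigl\{(n^2,Q(\bfk))^{1/2},\,X(n,\bfk)\bigr\}
\ll_\eps X^2n^\eps.
\]
\end{lemma}

\begin{proof}
Let $P\in\Z[y]$ be primitive of degree at most two. We claim that the
solutions of $p^\ell\mid P(y)$ lie in at most two residue classes modulo
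$p^{\lceil\ell/2\rceil}$. Otherwise there are solutions $y_1,y_2,y_3$
whose differences all have $p$-adic valuation less than $\ell/2$.
Lagrange's formula
\[
P(y)=\sum_{i=1}^3P(y_i)\prod_{j\ne i}\frac{y-y_j}{y_i-y_j}
\]
then shows that $p$ divides every coefficient of $P$, a contradiction.
By the Chinese remainder theorem, the solutions of $g\mid P(y)$ therefore
lie in at most $2^{\omega(g)}$ classes to a modulus that is at least
$g^{1/2}$. Sorting by the value of $g=(n^2,P(y))$, we obtain
\begin{equation}\label{eq:onevar}
\begin{aligned}
\sum_{|y|\le X}\min\{(n^2,P(y))^{1/2},X\}
&\le2^{\omega(n)}\sum_{g\mid n^2}\min\{g^{1/2},X\}
\Bigl(\frac{2X}{g^{1/2}}+1\Bigr)\\
&\ll_\eps Xn^\eps.
\end{aligned}
\end{equation}

By symmetry it is enough to treat the terms of the lemma with $k_1\ne0$.
Fix $k_1$ and write $Q(k_1,y)=\gamma P(y)$ with $P$ primitive. Since $Q$
is primitive, $\gamma$ divides $k_1^2$. Hence the summand is at most
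\[
(n,k_1)\min\{(n^2,P(k_2))^{1/2},X\}.
\]
Now sum over $k_2$ by \eqref{eq:onevar}, and over $k_1$ by \eqref{eq:gcd}.
\end{proof}

Non-degeneracy will enter through the following classical fact.

\begin{lemma}\label{lem:hesse}
If $P$ is a real binary form of degree $d\ge2$ and $\Hess P$ vanishes
identically, then $P$ is the $d$th power of a linear form over $\C$.
\end{lemma}

\begin{proof}
We may assume that $P\ne0$ and, after a change of sign, that
$g(x)=P(x,1)$ is positive on some interval. Differentiating
$P=y^dg(x/y)$, we find on this interval that
\[
(\Hess P)(x,1)=(d-1)\bigl(dgg''-(d-1)g'^2\bigr)
=d^2(d-1)g^{2-1/d}\,(g^{1/d})''.
\]
Thus $g^{1/d}$ is a polynomial of degree at most one.
\end{proof}

\section{The \texorpdfstring{$A$}{A}-process}\label{sec:A}

Let $a$ and $q=q_1r$ be as in Lemma~\ref{lem:smooth} and
Corollary~\ref{cor:factor}, and put $H=\lceil N^{1/3}\rceil$. For
$\bfh\in\Z^2$ define
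\[
f_{\bfh}(\bfm)=\frac a{q_1}\bigl(F(\bfm+q_1\bfh)-F(\bfm)\bigr),
\qquad
T_{\bfh}=\max_{\calB}\Bigl|\sum_{\bfm\in\calB}\e_r(f_{\bfh}(\bfm))\Bigr|,
\]
the maximum being over boxes $\calB\subseteq(0,N]^2$. The polynomial
$f_{\bfh}$ has integer coefficients and degree at most three. Its cubic
part is $aG_{\bfh}$, where
\[
G_{\bfh}=h_1F_x+h_2F_y.
\]
The following is the usual $q$-van der Corput inequality; compare
\cite[Lemma~1]{HBquartic} and \cite[Lemma~3.1]{FG}.

\begin{lemma}\label{lem:A}
We have
\[
|S_F(\alpha;N)|^2\ll N^{4/3}\Bigl(N^2+\sum_{0<|\bfh|<H}T_{\bfh}\Bigr).
\]
\end{lemma}

\begin{proof}
On $[0,N]^2$ the function $w=\e((\alpha-a/q)F)$ satisfies
$w_x,w_y\ll N^{-1}$ and $w_{xy}\ll N^{-2}$. Partial summation in both
variables therefore gives $S_F(\alpha;N)\ll|S|$, where
\[
S=\sum_{\bfm}z(\bfm),\qquad
z(\bfm)=\mathbf 1_{\calB}(\bfm)\,\e_q(aF(\bfm)),
\]
for some box $\calB\subseteq(0,N]^2$. In the identity
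\[
H^2S=\sum_{\bfm}\sum_{\bfh\in[1,H]^2}z(\bfm+q_1\bfh)
\]
only $O(N^2)$ vectors $\bfm$ contribute, because $q_1H\ll N$. Applying
Cauchy's inequality and expanding the square, we get
\[
H^4|S|^2\ll N^2H^2\sum_{|\bfh|<H}
\Bigl|\sum_{\bfm}z(\bfm+q_1\bfh)\overline{z(\bfm)}\Bigr|.
\]
The inner sum is the sum of $\e_r(f_{\bfh}(\bfm))$ over the box
$\calB\cap(\calB-q_1\bfh)$, so its modulus is at most $T_{\bfh}$. Finally,
$T_{\bfzero}\le N^2$ and $N^2/H^2\le N^{4/3}$.
\end{proof}

\section{The \texorpdfstring{$B$}{B}-process}\label{sec:B}

We first convert Theorem~\ref{thm:average} into two bounds for incomplete
sums. The second is intended for the case $\kappa(f)=0$, and is a
consequence of the first.

\begin{lemma}\label{lem:B}
Let $r\ge N^{4/3}$ be admissible, let $\calB\subseteq(0,N]^2$ be a box,
and let $f\in\Z[x,y]$ have degree at most three. Then
\begin{equation}\label{eq:B1}
\sum_{\bfm\in\calB}\e_r(f(\bfm))
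\ll_\eps r^{1+\eps}\bigl(r^2,\kappa(f)\bigr)^{1/2}.
\end{equation}
If $A$ is the coefficient of $x^3$ or of $y^3$ in $f$, then also
\begin{equation}\label{eq:B2}
\sum_{\bfm\in\calB}\e_r(f(\bfm))\ll_\eps Nr^{1/2+\eps}(r,A)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By orthogonality the sum equals
\[
\frac1{r^2}\sum_{\bfmu\in(-r/2,r/2]^2}\Sigma(r;f,\bfmu)
\sum_{\bfm\in\calB}\e_r(-\bfmu\cdot\bfm).
\]
Put $K=r/N$, so that $K\ge r^{1/4}$. Each $\bfmu$ here lies in a square
$|\bfmu-K\bfj|\le K$ with $\bfj\in\Z^2$ and $|\bfj|\le N$. The sum over
$\bfm$ is then bounded by an absolute constant times
\[
\prod_{i=1}^2\frac N{1+|\mu_i|/K}\le\frac{4N^2}{(1+|j_1|)(1+|j_2|)}.
\]
Apply Theorem~\ref{thm:average} to each square. Since $N^2K^2=r^2$ and the
sum over $\bfj$ costs a factor $O(\log^2r)$, we obtain \eqref{eq:B1}.

For \eqref{eq:B2}, suppose that $A$ is the coefficient of $x^3$, the other
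case being symmetric. Write $\calB=I\times J$, fix an integer $y\in J$,
and put $g(x)=f(x,y)$. The polynomial $g(s)-g(t)$ has cubic part
$A(s^3-t^3)$, whose Hessian is $-36A^2st$. Hence \eqref{eq:B1} gives
\[
\Bigl|\sum_{x\in I}\e_r(g(x))\Bigr|^2
=\sum_{(s,t)\in I\times I}\e_r(g(s)-g(t))\ll_\eps r^{1+\eps}(r,A).
\]
Take square roots and sum over $y$.
\end{proof}

We can now sum over the shifts.

\begin{lemma}\label{lem:shifts}
If $F$ is non-degenerate, then
\[
\sum_{0<|\bfh|<H}T_{\bfh}\ll H^2r^{1+\eps}+HNr^{1/2+\eps}.
\]
\end{lemma}

\begin{proof}
The coefficients of $G_{\bfh}$ are linear in $\bfh$, so
\[
(\Hess G_{\bfh})(x,y)=Q_0(\bfh)x^2+Q_1(\bfh)xy+Q_2(\bfh)y^2
\]
for integral quadratic forms $Q_i$ depending only on $F$. Euler's
identity, applied to the second derivatives of $F$, gives
$(\Hess G_{\bfh})(\bfh)=4(\Hess F)(\bfh)$. By Lemma~\ref{lem:hesse}, the
$Q_i$ are therefore not all identically zero. Note also that
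$\kappa(f_{\bfh})=a^2\kappa(G_{\bfh})$ and $(a,r)=1$.

Consider first the shifts with $\kappa(G_{\bfh})\ne0$. For each of these
there is an $i$ with $Q_i(\bfh)\ne0$. This integer is a multiple of
$\kappa(G_{\bfh})$ and is $O(H^2)$. Writing $Q_i^*$ for $Q_i$ divided by
its content, we deduce from \eqref{eq:B1} that
\[
T_{\bfh}\ll r^{1+\eps}\min\bigl\{(r^2,Q_i^*(\bfh))^{1/2},H\bigr\}.
\]
By Lemma~\ref{lem:gcd}, these shifts contribute $O(H^2r^{1+\eps})$.

The other shifts are common zeros of the $Q_i$, so they lie on at most two
lines through the origin. They thus have the form $\bfh=t\bfv$ with
$t\in\Z$ and $0<|t|<H$, where $\bfv$ is one of at most two primitive
vectors determined by $F$. The form $G_{\bfv}$ is nonzero, for otherwise
$F$ would be invariant under translation along $\bfv$, and hence a
constant multiple of $(v_2x-v_1y)^4$. By Lemma~\ref{lem:hesse},
$G_{\bfv}$ is the cube of a nonzero linear form, so it contains $x^3$ or
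$y^3$ with a coefficient $A_{\bfv}\ne0$. The corresponding coefficient of
$f_{t\bfv}$ is $atA_{\bfv}$, and \eqref{eq:B2} gives
\[
T_{t\bfv}\ll Nr^{1/2+\eps}(r,t)^{1/2}.
\]
By \eqref{eq:gcd}, these shifts contribute $O(HNr^{1/2+\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $H\ll N^{1/3}$ and $r\ll N^{4/3+2\eta}$. Lemmas~\ref{lem:A}
and~\ref{lem:shifts} therefore give
\[
|S_F(\alpha;N)|^2
\ll N^{4/3}\bigl(N^2+H^2r^{1+\eps}+HNr^{1/2+\eps}\bigr)
\ll N^{10/3+2\eta+\eps}.
\]
Since $\eta$ and $\eps$ may be taken arbitrarily small, the theorem
follows.
\end{proof}

The same proof applies if a fixed integer polynomial of degree at most
three is added to $F$, since this does not change the cubic part of
$f_{\bfh}$.

\section{Averages of complete binary cubic Weyl sums}\label{sec:complete}

It remains to prove Theorem~\ref{thm:average}. In this section
$f\in\Z[x,y]$ has degree at most three, $G$ is its cubic part, and
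$\kappa=\kappa(f)$.

For prime moduli we use Deligne's theorem
\cite[Th\'eor\`eme~8.4]{Deligne}: if $g\in\F_p[x_1,\ldots,x_n]$ has degree
$d$ prime to $p$, and its leading form defines a smooth hypersurface in
$\mathbb P^{n-1}$, then
\begin{equation}\label{eq:deligne}
\Bigl|\sum_{x_1,\ldots,x_n\in\F_p}\e_p(g(x_1,\ldots,x_n))\Bigr|
\le(d-1)^np^{n/2}.
\end{equation}
For $n=1$ the smoothness condition is empty, and this is Weil's bound
\cite{Weil}. For $n=2$ the condition says that the leading form has no
repeated linear factor over $\overline{\F}_p$. The next lemma follows the
treatment of prime moduli in \cite[\S5]{FG}, except that we allow
quadratic terms.

\begin{lemma}\label{lem:prime}
For every prime $p$,
\[
\Bigl|\sum_{\bfs\bmod p}\e_p(f(\bfs))\Bigr|\le4p\,(p^2,\kappa)^{1/2}.
\]
\end{lemma}

\begin{proof}
The trivial bound suffices if $p\le3$. It also suffices if $G$ vanishes
modulo $p$, since then $p^2\mid\kappa$. If $p\ge5$ and $G$ has no repeated
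factor modulo $p$, apply \eqref{eq:deligne}.

In the remaining cases the repeated linear factor is unique, and so is
defined over $\F_p$. After an invertible linear substitution over $\F_p$,
we have $G=Ax^3$ with $A\ne0$, or $G=x^2y$. In the first case
$p\mid\kappa$, and Weil's bound in $x$ gives $2p^{3/2}$. In the second,
\[
f=By^2+P(x)y+R(x),\qquad \deg P=2,\quad\deg R\le2.
\]
If $B=0$, the sum over $y$ vanishes unless $P(x)=0$, and we get the bound
$2p$. If $B\ne0$, completing the square in $y$ leaves a Gauss sum of
modulus $p^{1/2}$ times a sum over $x$ with the quartic phase
$R-P^2/(4B)$. Weil's bound then gives $3p$.
\end{proof}

The square part of the modulus will lead to the quadratic Gauss sums
\[
\Gamma(\bfk)=\sum_{\bfu\bmod c}\e_c(\bfk\cdot\nabla f(\bfu)).
\]

\begin{lemma}\label{lem:gauss}
If $\kappa\ne0$, then for every positive integer $c$,
\[
\sum_{|\bfk|\le c^{1/2}}|\Gamma(\bfk)|
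\ll_\eps c^{2+\eps}(c^2,\kappa)^{1/2}.
\]
\end{lemma}

\begin{proof}
As $\Gamma(\bfzero)=c^2$, we need only consider $\bfk\ne\bfzero$. Let
$M(\bfx)$ be the matrix of second derivatives of $G$ at $\bfx$. Then
$\det M(\bfx)=\kappa Q(\bfx)$ for a primitive quadratic form $Q$. The
polynomial $g=\bfk\cdot\nabla f$ has degree at most two, and its matrix of
second derivatives is $M(\bfk)$. Hence
\[
g(\bfu+\bfv)-g(\bfu)=\bfu\cdot M(\bfk)\bfv+g(\bfv)-g(\bfzero),
\]
and summing over $\bfu$ first shows that
\[
|\Gamma(\bfk)|^2\le c^2\nu(\bfk),\qquad
\nu(\bfk)=\#\{\bfv\bmod c:M(\bfk)\bfv\equiv\bfzero\ (\mathrm{mod}\ c)\}.
\]

Let $d_1,d_2$ be the diagonal entries of the Smith normal form of
$M(\bfk)$. Thus $d_1$ is the greatest common divisor of the entries of
$M(\bfk)$, and $d_1d_2=|\kappa Q(\bfk)|$. We have
\begin{equation}\label{eq:nu}
\nu(\bfk)=(c,d_1)(c,d_2)
\le\min\bigl\{(c^2,\kappa Q(\bfk)),\ c\,(c,d_1)\bigr\}.
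\end{equation}
The symmetry of the third derivatives of $G$ gives
$M(\bfx)\bfk=M(\bfk)\bfx$. Multiplying by the adjugate of $M(\bfx)$, we
obtain the identity
\[
\kappa Q(\bfx)\,\bfk=(\adj M(\bfx))\,M(\bfk)\,\bfx
\]
between vectors of polynomials in $\bfx$. All coefficients on the right
are divisible by $d_1$. Since $Q$ is primitive, $d_1$ divides $\kappa k_1$
and $\kappa k_2$, and so $(c,d_1)\le(c,\kappa)(c,\bfk)$. Inserting this in
\eqref{eq:nu} yields
\[
|\Gamma(\bfk)|\le c\,(c^2,\kappa)^{1/2}
\min\bigl\{(c^2,Q(\bfk))^{1/2},\ c^{1/2}(c,\bfk)\bigr\}.
\]
Now apply Lemma~\ref{lem:gcd} with $n=c$ and $X=c^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
When $\kappa=0$ the trivial bound suffices, so assume that $\kappa\ne0$.
Write $r=bc^2$ with $b$ squarefree and $(b,c)=1$, and put
$g(\bfs)=f(\bfs)+\bfmu\cdot\bfs$. By the Chinese remainder theorem,
$\Sigma(r;f,\bfmu)$ is a product of complete sums, one modulo each prime
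$p\mid b$ and one modulo $c^2$. In each of them the phase is $g$ multiplied
by an integer prime to the modulus. Such a multiplier does not alter
$(p^2,\kappa)$, so Lemma~\ref{lem:prime} bounds the sum modulo $p$ by
$4p(p^2,\kappa)^{1/2}$. In the sum modulo $c^2$, write $\bfs=\bfu+c\bfv$
with $\bfu$ and $\bfv$ running modulo $c$. Then
\[
g(\bfs)\equiv g(\bfu)+c\,\bfv\cdot\nabla g(\bfu)\pmod{c^2},
\]
and the sum over $\bfv$ vanishes unless $c\mid\nabla g(\bfu)$. Therefore
\begin{equation}\label{eq:reduction}
\sum_{|\bfmu-\bflam|\le K}|\Sigma(r;f,\bfmu)|
\le4^{\omega(b)}\,r\,(b^2,\kappa)^{1/2}\,U,
\end{equation}
where $U$ counts the pairs $(\bfu\bmod c,\ \bfmu)$ with
$|\bfmu-\bflam|\le K$ and $\bfmu\equiv-\nabla f(\bfu)\pmod c$.

Fix a non-negative Schwartz function $\phi$ on $\R^2$ such that
$\phi\ge1$ on $[-1,1]^2$ and $\widehat\phi$ is supported in $[-1,1]^2$.
For example, take a large multiple of $|\widehat\psi|^2$, where
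$\psi\ge0$ is a smooth bump function supported close to the origin. By
Poisson summation,
\[
U\le\sum_{\bfu\bmod c}\ \sum_{\bfmu\equiv-\nabla f(\bfu)\bmod c}
\phi\Bigl(\frac{\bfmu-\bflam}K\Bigr)
=\frac{K^2}{c^2}\sum_{\bfk}\widehat\phi\Bigl(\frac{K\bfk}c\Bigr)
\e_c(-\bfk\cdot\bflam)\,\Gamma(-\bfk).
\]
Only terms with $|\bfk|\le c/K$ contribute, and $c/K\le c^{1/2}$ because
$K\ge r^{1/4}\ge c^{1/2}$. Lemma~\ref{lem:gauss} now gives
\[
U\ll_\eps K^2c^\eps(c^2,\kappa)^{1/2}.
\]
Since $(b^2,\kappa)(c^2,\kappa)=(b^2c^2,\kappa)\le(r^2,\kappa)$, the
theorem follows from \eqref{eq:reduction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHB}
T.~D. Browning and D.~R. Heath-Brown,
\emph{Rational points on quartic hypersurfaces},
J. Reine Angew. Math. \textbf{629} (2009), 37--88.

\bibitem{CD}
S.~Chowla and H.~Davenport,
\emph{On Weyl's inequality and Waring's problem for cubes},
Acta Arith. \textbf{6} (1961), 505--521.

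\bibitem{Deligne}
P.~Deligne,
\emph{La conjecture de Weil. I},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{FG}
D.~Flores Galiote,
\emph{Bounds for the binary quartic Weyl sum},
arXiv:2611.03583 (2026).

\bibitem{HBten}
D.~R. Heath-Brown,
\emph{Cubic forms in ten variables},
Proc. London Math. Soc. (3) \textbf{47} (1983), 225--257.

\bibitem{HBcubic}
D.~R. Heath-Brown,
\emph{Bounds for the cubic Weyl sum},
J. Math. Sci. \textbf{171} (2010), 813--823.

\bibitem{HBquartic}
D.~R. Heath-Brown,
\emph{Bounds for the quartic Weyl sum},
arXiv:2312.14531.

\bibitem{Roth}
K.~F. Roth,
\emph{Rational approximations to algebraic numbers},
Mathematika \textbf{2} (1955), 1--20.

\bibitem{Weil}
A.~Weil,
\emph{On some exponential sums},
Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Weyl}
H.~Weyl,
\emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins},
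Math. Ann. \textbf{77} (1916), 313--352.

\bibitem{Wooley}
T.~D. Wooley,
\emph{On Weyl's inequality, Hua's lemma, and exponential sums over binary
forms},
Duke Math. J. \textbf{100} (1999), 373--423.

\end{thebibliography}

\end{document}
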